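\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir}
\newcommand{\piBI}{$\pi\mathsf{BI}$}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\two}{\mathbf 2}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\halts}{{\downarrow}}

\begin{document}

\title[Equations in Bunches]{Equations in Bunches: Coherence and Undecidability for Bunched Proofs and Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Programs typed in the Logic of Bunched Implications (BI) can be compared in two ways: as proofs, by equality in doubly closed categories, and as processes of the session calculus \piBI, by observational equivalence.

We show that both equivalences are undecidable, and that in both cases the multiplicative unit is responsible. The word problem for the free doubly closed category is $\Sigma^0_1$-complete, already on one fixed hom-set whose types contain no atoms, sums or empty type. For types without the multiplicative unit we prove a coherence theorem: a proof is determined by a simply typed $\lambda$-term annotated with provenance, and equality is decidable. Observational equivalence in \piBI\ is $\Pi^0_1$-complete, so the calculus has no effective fully abstract model. Without the unit, finite sets are fully abstract. Along the way we strengthen the recent undecidability theorem for BI to formulas without propositional variables.
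\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether an algorithm can tell that two bunched programs are the same. We answer the question for the proofs of the \emph{Logic of Bunched Implications} (BI) of O'Hearn and Pym~\cite{OP99}, and for the processes of \piBI, its propositions-as-sessions interpretation by Frumin, D'Osualdo, van den Heuvel and P\'erez~\cite{FDHP22}.

\paragraph{Equality of proofs.}
BI combines the additive connectives $\top,\land,\to$ with the multiplicative connectives $I,*,\wand$. Its proofs are interpreted in \emph{doubly closed categories} (DCCs), which are both cartesian closed and symmetric monoidal closed. The \emph{coherence problem}, or word problem, asks whether two given proofs are equal in every DCC. It is the basic question about any Curry-Howard reading of the logic, since normal forms and proof nets are meant to solve it. For each of the two closed structures taken alone, it is decidable.

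\paragraph{Equivalence of processes.}
In \piBI, proofs are message-passing processes, and two processes are \emph{observationally equivalent} if no typed context separates them. Frumin et al.\ give a denotational model that tracks the \emph{provenance} of sessions. They use it to explain how $*$ differs from $\land$, and prove it sound for observational equivalence. This leaves two questions. Does provenance account for everything that BI adds to simple types? And can the model be made fully abstract? The calculus has no recursion and no infinite data, so one might expect a decision procedure.

\paragraph{What is known.}
Galatos, Jipsen, Knudstorp and Ramanayake~\cite{GJKR26} recently proved that provability in BI is undecidable. This does not settle either equivalence problem. Their formulas use propositional variables and negation, whereas the session types of \piBI\ have no variables and no empty type. An empty type is also the usual means of turning provability into equality, because all proofs from an inconsistent context are equal. DCCs need not have one.

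\paragraph{Key idea.}
There are two evident proofs of $\top\vdash\top*\top$: one gives all resources to the left component, and the other gives them all to the right. They differ only in provenance, and they become equal in any context that entails $I$. So $I$ can do the work of an empty type. We show that it can also do the work of propositional variables.

When $I$ does not occur in the types, no hypothesis can assert that a resource is trivial. We then let provenance take values in an abelian group, and recover a proof from its provenance annotations by linear algebra.

\paragraph{Contributions.}
Our \textbf{first contribution} is that provability in BI is undecidable for formulas without variables, disjunction or falsity (Theorem~\ref{thm:const}).

Our \textbf{second contribution}, the main one, concerns the coherence problem for DCCs. It is undecidable, even between two fixed types without atoms (Theorem~\ref{thm:word}). It is decidable between all types that do not contain $I$, by a faithful translation into a simply typed $\lambda$-calculus (Theorem~\ref{thm:coh}). On those types, provenance is thus exactly the information that a BI proof carries beyond its $\lambda$-term.

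Our \textbf{third contribution} locates the same boundary for processes. Observational equivalence in \piBI\ is $\Pi^0_1$-complete (Theorem~\ref{thm:obs}), while on $I$-free types it is equality of functions between finite sets (Theorem~\ref{thm:fa}).

\paragraph{Outline.}
Section~\ref{sec:prelim} recalls the calculus and the two equivalences. Section~\ref{sec:const} encodes counter machines by constant types. Sections~\ref{sec:word} and~\ref{sec:coh} treat equality of proofs, and Section~\ref{sec:obs} treats observational equivalence. Section~\ref{sec:rel} discusses related work and Section~\ref{sec:concl} concludes. The appendix proves a normal form result used in Section~\ref{sec:coh}.

\section{Bunched Proofs and Processes}\label{sec:prelim}

\subsection{Types and Typing}

Types and bunches are given by
\begin{align*}
A,B,C&::=p\mid I\mid A*B\mid A\wand B\mid\top\mid A\land B\mid A\to B\mid A\lor B,\\
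\Delta&::=x{:}A\mid\varnothing_m\mid(\Delta,\Delta)\mid\varnothing_a\mid(\Delta;\Delta).
\end{align*}
The units $I$ and $\top$ are written $1_m$ and $1_a$ in~\cite{FDHP22}. Bunches are taken modulo the commutative monoid laws for comma with $\varnothing_m$ and for semicolon with $\varnothing_a$. A type is \emph{constant} if it contains no atom $p$, and \emph{$I$-free} if it does not contain $I$. The session types of \piBI\ are the constant types. We put $\two=\top\lor\top$.

Figure~\ref{fig:rules} gives the typing rules. Erasing names and processes leaves the sequent calculus of BI without falsity.

\begin{figure}[t]\small
\begin{mathpar}
\inferrule{ }{y{:}A\vdash[x\leftarrow y]::x{:}A}\and
\inferrule{\Delta\vdash P::x{:}A\\\Gamma(x{:}A)\vdash Q::z{:}C}{\Gamma(\Delta)\vdash(\nu x)(P\mid Q)::z{:}C}\and
\inferrule{\Delta'\vdash P::z{:}C\\\sigma:\Delta\leadsto\Delta'}{\Delta\vdash\rho[\sigma].P::z{:}C}\and
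\inferrule{\Delta\vdash P::y{:}A\\\Delta'\vdash Q::x{:}B}{\Delta\bullet\Delta'\vdash\overline x[y].(P\mid Q)::x{:}A\odot B}\and
\inferrule{\Gamma(y{:}A\bullet x{:}B)\vdash P::z{:}C}{\Gamma(x{:}A\odot B)\vdash x(y).P::z{:}C}\and
\inferrule{\Delta\bullet y{:}A\vdash P::x{:}B}{\Delta\vdash x(y).P::x{:}A\Rightarrow B}\and
\inferrule{\Delta\vdash P::y{:}A\\\Gamma(x{:}B)\vdash Q::z{:}C}{\Gamma(\Delta\bullet x{:}A\Rightarrow B)\vdash\overline x[y].(P\mid Q)::z{:}C}\and
\inferrule{ }{\varnothing\vdash\overline x\tup{}::x{:}U}\and
\inferrule{\Gamma(\varnothing)\vdash P::z{:}C}{\Gamma(x{:}U)\vdash x().P::z{:}C}\and
\inferrule{\Delta\vdash P::x{:}A_i}{\Delta\vdash x\triangleleft i.P::x{:}A_0\lor A_1}\and
\inferrule{\Gamma(x{:}A_i)\vdash P_i::z{:}C\quad(i=0,1)}{\Gamma(x{:}A_0\lor A_1)\vdash x\triangleright(P_0,P_1)::z{:}C}
\end{mathpar}
\caption{Typing for \piBI. The symbols $\odot,\Rightarrow,U,\varnothing,\bullet$ stand either for $*,\wand,I,\varnothing_m$ and comma, or for $\land,\to,\top,\varnothing_a$ and semicolon. In the spawn rule, $\sigma$ records a sequence of weakenings $\Gamma(\Delta;\Delta')\leadsto\Gamma(\Delta')$ and contractions $\Gamma(\Delta)\leadsto\Gamma(\Delta;\Delta)$, with the copies renamed apart.}
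\label{fig:rules}
\end{figure}

\subsection{Equality of Proofs}

A DCC is a category with a cartesian closed structure $(\top,\land,\to)$ and a symmetric monoidal closed structure $(I,*,\wand)$. Let $\FF$ be the free DCC on the atoms. Its objects are the $\lor$-free types. Its morphisms are formal expressions in the operations of the two structures, modulo their axioms. We write $!$ for morphisms into $\top$, and $\ev$ for both evaluation morphisms.

Every $\lor$-free derivation denotes a morphism of $\FF$, and every morphism can be effectively written as a derivation~\cite{OP99,Pym02}. Two proofs are \emph{equal} if they denote the same morphism of $\FF$, that is, if they agree in every DCC. This relation is recursively enumerable (r.e.).

\subsection{Observational Equivalence}

A process is \emph{closed} if it is typed under a bunch without names. Its \emph{barbs} are its unguarded communication actions on free channels, where the barb of a selection includes the label. \emph{Barbed equivalence} is the largest reduction-closed equivalence in which each barb of a process can be reached by every related process.

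Two processes with the same judgment are \emph{observationally equivalent}, written $P\approx Q$, if $\mathcal C[P]$ and $\mathcal C[Q]$ are barbed equivalent for every closing context $\mathcal C$~\cite[Section~5]{FDHP22}. As in the soundness proof given there, the hole of $\mathcal C$ is typed at the given judgment. In decision problems, processes come with their derivations.

Interpret each constant type by a finite set $|A|$. Both units are singletons, both conjunctions are products, both implications are function spaces, and $\lor$ is disjoint union. A derivation of $\Delta\vdash P::x{:}A$ then denotes a function $|P|:|\Delta|\to|A|$. This is the provenance model of~\cite{FDHP22} with an empty set of tags. We need only two facts about reduction, both from Sections~3 and~5.2 of that paper:
\begin{enumerate}
\item[(R1)] reduction preserves typing and denotation;
\item[(R2)] every closed process reduces to one with a barb on its provided channel.
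\end{enumerate}

\begin{lemma}\label{lem:adeq}
Two closed processes of type $C$ fail to be barbed equivalent exactly when $C$ is a disjunction and their denotations lie in different summands.
\end{lemma}
\begin{proof}
A barb of a closed process is on its provided channel. It comes from a right rule for $C$ followed only by cuts and structural rules, and these act on the denotation by precomposition. So the barb is determined by $C$ and, for a disjunction, by the summand. Different summands give different barbs. By (R1) and (R2), every reduct can reach this barb and no other. Hence having the same reachable barb is a reduction-closed equivalence that satisfies the barb condition, and no larger relation satisfies both conditions.
\end{proof}

\section{Counting with Constant Types}\label{sec:const}

This section proves the following theorem. Its construction is used again for both equivalence problems.

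\begin{theorem}\label{thm:const}
Derivability of $\varnothing_m\vdash A$, for constant $\lor$-free types $A$, is $\Sigma^0_1$-complete.
\end{theorem}

\subsection{Encoding a Machine}

A two-counter machine has finitely many states, each carrying one instruction. The instruction $\mathsf{halt}$ stops the machine. The instruction $\mathsf{inc}(i,q')$ increments counter $i$ and moves to $q'$. The instruction $\mathsf{dec}(i,q',q'')$ moves to $q''$ if counter $i$ is zero, and otherwise decrements it and moves to $q'$. Write $(q,v)\halts$ if the run from state $q$ with counters $v\in\Nat^2$ halts. We fix a machine and a state $q_0$ for which
\[H=\{n\mid(q_0,(n,0))\halts\}\]
is $\Sigma^0_1$-complete~\cite{Minsky67}. Let $e_1,e_2$ be the basis of $\Nat^2$.

Write $A^j$ for the $j$-fold tensor power of $A$, with $A^0=I$. Define the constant types
\begin{gather*}
F=\top\wand I,\qquad N=I\to F,\qquad E=N\wand F,\\
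T=N\land((N*N)\to F),\qquad Z_j=(T^j\to F)\to E.
\end{gather*}
Number the states, together with four more symbols $c_1,c_2,z_1,z_2$, by $2,\dots,k$. Inside a type, the symbol numbered $j$ abbreviates $Z_j$. We think of $c_i$ as one unit of counter $i$, and of $z_i$ as saying that counter $i$ is zero. Let $R$ be the additive conjunction of the following types:
\[\begin{array}{ll}
q&\text{if $q$ carries }\mathsf{halt},\\
(c_i\wand q')\to q&\text{if $q$ carries }\mathsf{inc}(i,q'),\\
q'\to(c_i\wand q)\ \text{ and }\ (z_i\land q'')\to q\quad&\text{if $q$ carries }\mathsf{dec}(i,q',q''),\\
z_i\to(c_{3-i}\wand z_i)&\text{for }i=1,2.
\end{array}\]
Finally, put
\[W=(\top\wand R)\land z_1\land z_2,\qquad W_v=W*c_1^{v_1}*c_2^{v_2},\qquad A_n=W_{(n,0)}\wand q_0.\]

\begin{lemma}\label{lem:run}
If $(q,v)\halts$, then $W_v\vdash q$ has a $\lor$-free derivation.
\end{lemma}
\begin{proof}
Every type entails $\top$, so $W_v\vdash(\top\wand R)*\top\vdash R$. Also, $W_v\vdash c_i\wand A$ is equivalent to $W_{v+e_i}\vdash A$. The last line of $R$ therefore gives $W_v\vdash z_i$ whenever $v_i=0$, by induction on the other coordinate.

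Now use induction on the length of the run. A halt, an increment or a successful zero test is simulated by its conjunct of $R$ at $W_v$. For a decrement we have $W_{v-e_i}\vdash q'$, hence $W_{v-e_i}\vdash c_i\wand q$, hence $W_v\vdash q$.
\end{proof}

\subsection{A Model in Which Constants Act as Variables}\label{sec:model}

We build a valuation of the symbols into the order of a monoid, from which the types $Z_j$ will read it back.

Let $\Nat^4$ have basis $e_1,e_2,s,t$, and call its elements \emph{base points}. The points $s+v$ with $v\in\Nat^2$ are \emph{configurations}. Let $J$ be the set of all other points of $s+\Nat^4$, so that $J+\Nat^4\subseteq J$. Put
\[V(c_i)=\{e_i\},\qquad V(z_i)=J\cup\{s+v\mid v_i=0\},\qquad V(q)=J\cup\{s+v\mid(q,v)\halts\}.\]
For the symbol $a$ numbered $j$, let $V_j=V(a)\cup\{jt\}$. No $V_j$ contains $0$ or $t$.

Let $M=\Nat^4\cup\{\ell_2,\dots,\ell_k,\infty\}$. Base points are added as usual, $0$ is neutral, and every other sum is $\infty$. This is a commutative monoid, because a sum of nonzero elements is nonzero, and is $\infty$ unless all summands are base points. Order $M$ so that $\infty$ is greatest and $w<\ell_j$ for $w\in V_j$, with no other strict inequalities. Addition is monotone: if $x<y$ and $z\ne0$, then $y+z=\infty$.

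The nonempty upward closed subsets of $M$ form a BI-algebra, with least element $\{\infty\}$. The lattice operations are intersection and union, and
\begin{gather*}
I={\uparrow}0=\{0,\infty\},\qquad X*Y={\uparrow}(X+Y),\\
X\wand Y=\{w\mid w+X\subseteq Y\},\qquad X\to Y=\{w\mid{\uparrow}w\cap X\subseteq Y\}.
\end{gather*}
Write $\val A$ for the value of a constant type. If $A\vdash B$ is derivable, then $\val A\subseteq\val B$.

\begin{lemma}\label{lem:def}
$\val E=M\setminus\Nat^4$, and $\val{Z_j}=V_j\cup\val E$ for $2\le j\le k$.
\end{lemma}
\begin{proof}
We have $\val F\subseteq\{0,\infty\}$, and $0\notin\val F$ because $t\notin\val I$. So $\val F=\{\infty\}$ and $\val N=M\setminus\{0\}$. The points that give $\infty$ when added to any nonzero point are the non-base points, which determines $\val E$.

The set $\val{N*N}$ consists of the base points with coordinate sum at least $2$, each $\ell_j$ (it lies above $jt$), and $\infty$. Each of $e_1,e_2,s$ lies below some $\ell_j$, while $t$ does not. Hence $\val T=\{t,\infty\}$ and $\val{T^j}=\{jt,\ell_j,\infty\}$.

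So a base point lies outside $\val{T^j\to F}$ exactly when it belongs to $V_j$. Every point strictly above another point lies in $\val E$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:model}
$s\in\val W$. Moreover, $s+v\in\val q$ if and only if $(q,v)\halts$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:def} gives the second claim and $s\in\val{z_1\land z_2}$. It remains to check each conjunct of $R$ at each point of $s+M$.

The set $J\cup\val E$ is upward closed and closed under adding elements of $M$. All states and both $z_i$ hold throughout this set, and so does each conjunct. It therefore suffices to check the conjuncts at a configuration $w=s+v$, reading $\to$ as material implication at $w$.

Let $a$ be a state or one of $z_1,z_2$. The elements of $\val{c_i}$ other than $e_i$ move $w$ into $J\cup\val E$. Thus $c_i\wand a$ holds at $w$ if and only if $a$ holds at $w+e_i$. With this reading, each conjunct states an evident property of halting or of zero counters.
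\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
If $n\in H$, then $\varnothing_m\vdash A_n$ by Lemma~\ref{lem:run}. If $n\notin H$, then $s+ne_1$ lies in $\val{W_{(n,0)}}$ but not in $\val{q_0}$. Thus
\begin{equation}\label{eq:refute}
n\notin H\quad\text{implies}\quad0\notin\val{A_n},
\end{equation}
and in that case $\varnothing_m\vdash A_n$ is not derivable. Derivability is r.e., so the theorem follows.
\end{proof}

\section{Equality of Proofs Is Undecidable}\label{sec:word}

\begin{theorem}\label{thm:word}
There are fixed constant $\lor$-free types $D$ and $O$ such that equality of morphisms $D\to O$ in $\FF$ is $\Sigma^0_1$-complete.
\end{theorem}

We first find two proofs that become equal under the hypothesis $E$. Then we let the proofs, rather than their types, carry the input of the machine.

\subsection{Collapsing Two Proofs}

Let $d_0,d_1:\top\to\top*\top$ be the composites
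\[d_0:\top\cong\top*I\xrightarrow{\ \mathrm{id}*!\ }\top*\top,\qquad
d_1:\top\cong I*\top\xrightarrow{\ !*\mathrm{id}\ }\top*\top.\]
Put $O=N\wand(\top*\top)$, and let $b_i:\top\to O$ be the transpose of $d_i\circ{!}:\top*N\to\top*\top$.

\begin{lemma}\label{lem:collapse}
If $\FF$ has a morphism $X\to E$, then $b_0\circ{!_X}=b_1\circ{!_X}$.
\end{lemma}
\begin{proof}
The two unit isomorphisms $I\cong I*I$ coincide. By naturality, both $d_0\circ{!_I}$ and $d_1\circ{!_I}$ equal this isomorphism followed by ${!_I}*{!_I}$.

The transpose of $b_i\circ{!_X}$ is $d_i\circ{!_{X*N}}$. There are morphisms
\[X*N\longrightarrow E*N\longrightarrow F\cong F*I\longrightarrow F*\top\longrightarrow I,\]
so $!_{X*N}$ factors through $!_I$. Hence the two transposes agree.
\end{proof}

Define
\[K_1=(c_1\wand O)\to O,\qquad K_2=((q_0\to E)\to O)\to O,\qquad D=W\land(\top\wand(K_1\land K_2)),\]
and put $D_0=D$ and $D_{m+1}=D_m*c_1$. Projecting $D$ to its second conjunct, mapping $c_1^m$ to $\top$ and evaluating gives morphisms $\kappa^1_m:D_m\to K_1$ and $\kappa^2_m:D_m\to K_2$.

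Given $n\in\Nat$ and $i\in\{0,1\}$, define $h^i_m:D_m\to O$ for $m=n,n-1,\dots,0$ by
\[h^i_n=\ev\circ\tup{\kappa^2_n,\ \mathrm{curry}_\land(b_i\circ{!_{D_n\land(q_0\to E)}})},\qquad
h^i_m=\ev\circ\tup{\kappa^1_m,\ \mathrm{curry}_*(h^i_{m+1})}.\]
Let $f^i_n=h^i_0:D\to O$. This proof uses $K_1$ to obtain $n$ counter units, uses $K_2$ to assume $q_0\to E$, and returns $b_i$.

\begin{lemma}\label{lem:equal}
If $n\in H$, then $f^0_n=f^1_n$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:run} gives a morphism $D_n\to q_0$, and so a morphism $D_n\land(q_0\to E)\to E$. By Lemma~\ref{lem:collapse}, $h^0_n=h^1_n$. The remaining steps do not depend on $i$.
\end{proof}

\subsection{Separating Them}

The functors from the poset $M$ to $\Set$ form a DCC under Day convolution~\cite{Day70}. Its tensor unit is $M(0,-)$, and
\begin{gather*}
(X*Y)(w)=\operatorname*{colim}_{x+y\le w}X(x)\times Y(y),\\
(X\wand Y)(w)=\mathrm{Nat}(X,Y(w+{-})),\qquad(X\to Y)(w)=\mathrm{Nat}(X|_{{\uparrow}w},Y|_{{\uparrow}w}).
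\end{gather*}

\begin{lemma}\label{lem:distinct}
If $n\notin H$, then $f^0_n$ and $f^1_n$ differ in $\Set^M$.
\end{lemma}
\begin{proof}
We identify types with the functors that they denote.

\emph{The types of the encoding.} The \emph{support} of a functor is the set of points where it is nonempty. Supports commute with $*$ and $\land$. If $Y$ has at most one element at each point, the same holds for $X\to Y$ and $X\wand Y$, and their supports are computed as in Section~\ref{sec:model}. No conclusion of an implication in $W$, $c_1$ or $q_0\to E$ is a tensor. By induction, each of these three types $A$ is a singleton on $\val A$ and empty elsewhere.

\emph{The type $O$.} The set $(\top*\top)(w)$ consists of the connected components of the poset $\{(x,y)\mid x+y\le w\}$. For $w=\infty$ it is a singleton. For a base point $w$ it is the set of pairs of base points with sum $w$. It follows that $O$ is a singleton at every non-base point. At a base point $w$, the elements $b_0(w)$ and $b_1(w)$ of $O(w)$ differ: on the element of $N(t)$ they return $(w+t,0)$ and $(0,w+t)$.

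\emph{An element of $D(s)$.} Suppose that $Y$ is a singleton at every non-base point. Then so are $X\to Y$ and $X\wand Y$. Every non-identity arrow of $M$ ends in a non-base point, so the naturality conditions are vacuous. Thus, for a base point $w$,
\[(X\to Y)(w)\cong Y(w)^{X(w)},\qquad(X\wand Y)(w)\cong\prod_{x\in\Nat^4}Y(w+x)^{X(x)}.\]
Since $s\in\val W$, an element of $D(s)$ is therefore an arbitrary family of functions
\[k^1_w:(c_1\wand O)(w)\to O(w),\qquad k^2_w:((q_0\to E)\to O)(w)\to O(w)\qquad(w\in s+\Nat^4).\]
Let $k^1_w(\varphi)$ be $b_0(w)$ if $\varphi$ sends the element of $c_1(e_1)$ to $b_0(w+e_1)$, and $b_1(w)$ otherwise. Let $k^2_w(\varphi)$ be the value of $\varphi$ on the element of $(q_0\to E)(w)$ if there is one, and $b_0(w)$ otherwise. Call the resulting element $\gamma_0\in D(s)$.

\emph{Evaluation.} Put $w_m=s+me_1$. Pairing $\gamma_0$ with $m$ copies of the element of $c_1(e_1)$ gives $\gamma_m\in D_m(w_m)$, and $\kappa^j_m(\gamma_m)=k^j_{w_m}$. As $n\notin H$, we have $w_n\notin\val{q_0}$, so $w_n\in\val{q_0\to E}$. Hence $h^i_n(\gamma_n)=b_i(w_n)$. Downward induction gives $h^i_m(\gamma_m)=b_i(w_m)$ for all $m\le n$. In particular $f^0_n(\gamma_0)\ne f^1_n(\gamma_0)$.
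\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
By Lemmas~\ref{lem:equal} and~\ref{lem:distinct}, $f^0_n=f^1_n$ if and only if $n\in H$.
\end{proof}

The two lemmas apply to every equivalence that contains the DCC equations and is respected by $\Set^M$. In particular, the theorem persists when coproducts are added. It also shows that no computable notion of normal form or proof net, with decidable equality, identifies exactly the equal proofs of BI.

\section{Coherence Without the Multiplicative Unit}\label{sec:coh}

In this section $A$ and $B$ range over types without $I$ and $\lor$. Atoms are allowed, and the derivations being compared may use $I$ in cut formulas.

\subsection{The Provenance Translation}

Let $\Lambda$ be the simply typed $\lambda$-calculus with finite products whose base types are the atoms and a type $G$ of \emph{grades}. It has operations $0,+,-$ on $G$. Its equations are $\beta\eta$ and the axioms of abelian groups. We translate types by
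\begin{align*}
p^\circ&=p,&(A\land B)^\circ&=A^\circ\times B^\circ,&(A\to B)^\circ&=A^\circ\to B^\circ,\\
\top^\circ&=1,&(A*B)^\circ&=G\times A^\circ\times B^\circ,&(A\wand B)^\circ&=(G\times A^\circ)\to B^\circ.
\end{align*}
A multiplicative pair records the grade of its left component. A multiplicative function is told the grade of its argument.

We translate morphisms by means of a model. Let $\mathcal E$ be the category of presheaves on the syntactic category of $\Lambda$, and identify types of $\Lambda$ with representables. The slice $\mathcal E/G$ is cartesian closed. It has a symmetric monoidal structure
\[(X,\gamma)*(Y,\delta)=(X\times Y,\ \gamma\pi_1+\delta\pi_2),\qquad I=(1,0),\]
which is closed because $\mathcal E$ is locally cartesian closed. So $\mathcal E/G$ is a DCC.

Interpret each atom $p$ by the projection $G\times p\to G$. By induction, $A$ is interpreted by the projection $G\times A^\circ\to G$, up to a specified isomorphism. For a tensor the isomorphism is $((u,a),(v,b))\mapsto(u+v,\tup{u,a,b})$, which is invertible since $G$ is a group. The other cases follow from the universal properties. By the Yoneda lemma, a morphism $f:A\to B$ of $\FF$ determines a term
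\[w:G,\ x:A^\circ\vdash f^\circ:B^\circ,\]
unique up to equality in $\Lambda$.

\begin{theorem}[Coherence]\label{thm:coh}
Let $A$ and $B$ be $I$-free. Two morphisms $f,g:A\to B$ of $\FF$ are equal if and only if $f^\circ=g^\circ$ in $\Lambda$. Equality of such morphisms is decidable, uniformly in $A$ and $B$.
\end{theorem}

\begin{example}
We have $d_0^\circ=\tup{w,(),()}$ and $d_1^\circ=\tup{0,(),()}$. These agree when $w=0$, as a hypothesis of type $I$ would force.

Negative grades matter. A hypothesis of type $((\top*\top)\to(\top*\top))\wand p$ can be applied to the identity or to the symmetry. Sets of tags do not separate these two proofs, because the empty set splits in only one way. Grades do separate them, because at total grade $0$ the symmetry sends $\tup{u,(),()}$ to $\tup{-u,(),()}$.
\end{example}

We use a standard description of equality in $\Lambda$~\cite{BT88}: two terms are equal if and only if their long $\beta\eta$-normal forms are equal by the group axioms alone. To see this, replace an instance of an axiom by a fresh first-order variable applied to its parameters, and normalize. Substituting either side of the axiom for that variable creates no further redexes.

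Call a term \emph{rigid} if it is a variable followed by applications and projections. The description has three consequences:
\begin{enumerate}
\item[(L1)] equality in $\Lambda$ is decidable, and is unaffected by extra variables in the context;
\item[(L2)] equal rigid terms of base type have the same head variable and the same eliminations, with equal arguments;
\item[(L3)] modulo equality, the terms of type $G$ form the free abelian group on the rigid terms of type $G$.
\end{enumerate}

\subsection{Normal Forms}

Our normal forms take a multiplicative pair apart only when its components go to different places. As a result, only contexts of a simple shape are needed.

\begin{definition}[Stack]
A \emph{stack} $\Gamma$ is a finite set of variables with $I$-free types, divided into \emph{wires} and \emph{markers}. Each marker has a \emph{scope}, which is a set of wires, and the scopes form a chain under inclusion. A stack without markers is \emph{plain}.
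\end{definition}

A stack denotes an object of $\FF$ as follows. Start from $I$. For each scope in increasing order, tensor with the wires of that scope not yet included, and take the product with the markers that have this scope. Finally, tensor with the remaining wires. For example, wires $x,y$ and markers $m,m'$ with scopes $\emptyset,\{x\}$ give $(((I\land m)*x)\land m')*y$. We suppress renamings of variables, and the canonical isomorphisms that rearrange the tensor or the product at one stage.

We write $\Gamma*x$ for $\Gamma$ with a new wire, and $\Gamma\land x$ for $\Gamma$ with a new marker whose scope contains all wires. The tensor of two stacks is a stack if one of them is plain. A \emph{deletion} $\Gamma\to\Gamma'$ drops some markers by means of projections. Deletions compose to deletions.

\begin{definition}[Net]
A \emph{net} on $\Gamma$ is a sequence of \emph{inner boxes} followed by $k\ge0$ \emph{output boxes}. Each box is a morphism of $\FF$ whose domain is a stack, and it \emph{consumes} the wires of that stack. An inner box has a codomain $A*B$ and \emph{creates} two fresh wires $a:A$ and $b:B$. We require that
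\begin{enumerate}
\item each wire of $\Gamma$ is consumed by exactly one box, each created wire is consumed by exactly one later box, and no other wires occur;
\item at most one box has markers in its domain, and these are markers of $\Gamma$ with unchanged scopes.
\end{enumerate}
The net is \emph{reduced} if no box consumes both wires created by an inner box.
\end{definition}

If the output boxes have codomains $X_1,\dots,X_k$, the net has a \emph{value} $\Gamma\to X_1*\dots*X_k$. First delete the markers that no box uses. The remaining markers and the wires in their scopes form one tensor factor, which goes to one box. Then compose the boxes as a string diagram for $*$. The value does not depend on the order of independent boxes.

\begin{definition}[Normal and neutral morphisms]
These morphisms out of a stack $\Gamma$ are defined by simultaneous induction. In the clauses below, a net is always reduced and has neutral inner boxes. The \emph{neutral} morphisms are:
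\begin{itemize}
\item the projection onto a marker whose scope contains all wires;
\item the deletion $\Gamma\to x$, if $x$ is the only wire;
\item $\pi_i\circ n$ and $\ev\circ\tup{n,f}$, for $n$ neutral and $f$ normal;
\item $\ev\circ\nu$, for a net $\nu$ with a neutral output of type $A\wand B$ and a normal output of type $A$.
\end{itemize}
The \emph{normal} morphisms are given according to their codomain:
\begin{itemize}
\item at an atom, the neutral morphisms; at $\top$, the morphism $!$;
\item at $A\land B$, pairs of normal morphisms;
\item at $A\to B$ and $A\wand B$, transposes of normal morphisms out of $\Gamma\land x$ and $\Gamma*x$, respectively;
\item at $A*B$, values of nets with two normal outputs, of types $A$ and $B$.
\end{itemize}
The \emph{size} of a derivation by these clauses is the number of clauses used.
\end{definition}

Precomposition with a deletion preserves normal and neutral derivations and their sizes. This is immediate by induction, since a net on a stack is also a net on any stack with more markers. The next result is proved in Appendix~\ref{app:nf}.

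\begin{proposition}\label{prop:nf}
Every morphism of $\FF$ from a stack to an $I$-free type is normal.
\end{proposition}

We now compute translations of normal forms. Let the context $\Gamma^\circ$ contain $x:A^\circ$ for each variable $x:A$ of $\Gamma$, and $w_x:G$ for each wire $x$. Write $w_S=\sum_{x\in S}w_x$, and $w_\Gamma$ for the sum over all wires. In $\mathcal E/G$, the stack $\Gamma$ denotes $w_\Gamma:\Gamma^\circ\to G$. So each $f:\Gamma\to A$ has a translation $\Gamma^\circ\vdash f^\circ:A^\circ$.

Variables and the cartesian closed operations translate to themselves, and deletions do not change the term. The multiplicative transpose of $f$ translates to $\lambda\tup{w_x,x}.f^\circ$.

A net determines a substitution $\theta$. It is the identity on $\Gamma^\circ$, and is extended along the inner boxes in order. If the box $n$ consumes $S$ and creates $a,b$, then
\[\tup{w_a\theta,\,a\theta,\,b\theta}=n^\circ\theta,\qquad w_b\theta=w_S\theta-w_a\theta.\]
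Let $\nu$ be a net with outputs $f,g$ consuming $S,S'$. Composing in $\mathcal E/G$ gives $w_S\theta+w_{S'}\theta=w_\Gamma$ and
\begin{equation}\label{eq:net}
\nu^\circ=\tup{w_S\theta,\,f^\circ\theta,\,g^\circ\theta},\qquad(\ev\circ\nu)^\circ=(f^\circ\theta)\tup{w_{S'}\theta,\,g^\circ\theta},
\end{equation}
where the second equation applies when the types permit evaluation.

\subsection{Reading a Net Off Its Grades}

\emph{Paths} over $\Gamma$ are rigid terms to which we assign a BI type and a grade. A wire $x$ is a path of grade $w_x$, and a marker with scope $S$ is a path of grade $w_S$. A path $e$ is extended as follows:
\[\begin{array}{llll}
\text{type of }e\quad&\text{new path}\quad&\text{its type}\quad&\text{its grade}\\\hline
A_1\land A_2&\pi_ie&A_i&\gr(e)\\
A\to B&e\,L&B&\gr(e)\\
A\wand B&e\tup{u,L}&B&\gr(e)+u\\
A*B&\pi_2e&A&\pi_1e\\
A*B&\pi_3e&B&\gr(e)-\pi_1e
\end{array}\]
By induction on derivations, the translation of a neutral $n:\Gamma\to A$ is a path of type $A$ and grade $w_\Gamma$. The same induction shows that, in a net, each $x\theta$ with $x$ a wire is a path of grade $w_x\theta$. It also shows that a neutral box $n$ consuming $S$ gives a path $n^\circ\theta$ of grade $w_S\theta$.

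Call a type \emph{proper} if it is an atom, a tensor, a conjunction $\land$ with a proper conjunct, or an implication with a proper conclusion. Every neutral morphism in a normal derivation has a proper type. A path of proper type can be eliminated further to a base type of $\Lambda$. By (L2), a path equal to it has the same head and eliminations with equal arguments, and hence the same type and an equal grade.

We need two lemmas. The first says that $\theta$ loses no information.

\begin{lemma}\label{lem:generic}
Consider a reduced net with neutral inner boxes and at least one output.
\begin{enumerate}
\item Distinct inner boxes $n$ have distinct terms $n^\circ\theta$.
\item If $\Theta$ is the domain of a box and $L,L'$ are terms over $\Theta^\circ$ with $L\theta=L'\theta$, then $L=L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a box with domain $\Theta$, and take a fresh variable $r_n:G$ for each inner box $n$ that precedes it. The head of the path $n^\circ$ is a variable of the domain of $n$. Domains are disjoint, so these heads are distinct and lie outside $\Theta$.

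Working backwards through these boxes, we assign a term $t_x$ to each wire and marker $x$. If $x$ is not one of the heads, put $t_x=x$. If $x$ is the head of $n^\circ$ and $n$ creates $a,b$, choose $t_x$ so that the eliminations of $n^\circ$, with any arguments, turn it into $\tup{r_n,t_a,t_b}$. Such a term is built from constant functions and tuples, with fresh variables in the unused components.

Let $\xi$ substitute $t_x$ for each variable $x$ of $\Gamma$, and fix the grade variables. By induction along the boxes, $n^\circ\theta\xi=\tup{r_n,t_a,t_b}$. Taking the fixed box to be an output proves (1).

For (2), we have $x\theta\xi=x$ for every variable $x$ of $\Theta$. Now let $x$ be a wire of $\Theta$. If it is a wire of $\Gamma$, then $w_x\theta\xi=w_x$. If it is created by $n$, then $w_x\theta\xi$ is $\pm r_n$ plus an integer combination of grade variables of $\Gamma$ and earlier variables $r_{n'}$. As the net is reduced, each $n$ contributes at most one wire to $\Theta$. So we can solve the equations $w_x\theta\xi=w_x$ successively for the corresponding $r_n$. This gives a substitution $\zeta$ such that $\theta\xi\zeta$ is the identity on $\Theta^\circ$. Apply $\xi\zeta$ to $L\theta=L'\theta$.
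\end{proof}

A \emph{token} is a wire of $\Gamma$, or a formal pair $(e,\mathsf l)$ or $(e,\mathsf r)$, where $e$ is a path of tensor type taken up to equality. The grades of these tokens are $w_x$, $\pi_1e$ and $\gr(e)-\pi_1e$, respectively. A finite set of tokens is \emph{reduced} if it does not contain both $(e,\mathsf l)$ and $(e,\mathsf r)$ for any $e$.

\begin{lemma}\label{lem:tokens}
Two reduced sets of tokens with equal total grades are equal.
\end{lemma}
\begin{proof}
For a path $e$ of tensor type, let its \emph{rank} be the least size of a rigid long normal form equal to $\pi_1e$. Compute $\gr(e)$ from such a least form. Each rigid summand is a grade variable, the first projection of a shorter prefix, or a subterm of an argument. So if $\pi_1e'$ has a nonzero coefficient in $\gr(e)$, then $e'$ has smaller rank than $e$.

Remove the common tokens from the two sets. Suppose that some pair remains, and choose one whose path $e$ has maximal rank. By (L2) and the preceding paragraph, only $(e,\mathsf l)$ and $(e,\mathsf r)$ contribute to the coefficient of $\pi_1e$ in the difference of the total grades. If just one of them remains, this coefficient is $\pm1$. If both remain, they lie in different sets and the coefficient is $\pm2$. Either case contradicts (L3).

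So only wires of $\Gamma$ can remain. Their grades are independent, so none do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Equal morphisms have equal translations by construction. For the converse we prove the following claim, which suffices by Proposition~\ref{prop:nf}.
\begin{quote}
Let $f,f':\Gamma\to A$ be both normal, or both neutral with $A$ proper. If $f^\circ=f'^\circ$, then $f=f'$.
\end{quote}
We use induction on the size of the derivation of $f$. The two derivations end with the same clause. For normal morphisms it is determined by $A$, and for neutral ones by the path. Equal variables give equal morphisms. In the other clauses without a net, corresponding premises have the same type and equal translations, and the induction hypothesis applies.

It remains to compare two reduced nets $\nu,\nu'$ on $\Gamma$, with substitutions $\theta,\theta'$. By \eqref{eq:net}, corresponding outputs have the same type, equal grades, and equal translations after substitution.

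\emph{The nets have the same wiring.} In $\nu$, name each inner box $n$ by the path $e=n^\circ\theta$, and its two wires by $(e,\mathsf l)$ and $(e,\mathsf r)$. Do the same in $\nu'$. By Lemma~\ref{lem:generic}(1), the naming is injective in each net. So each box consumes a reduced set of tokens.

By Lemma~\ref{lem:tokens}, corresponding outputs consume the same tokens. An inner box named $e$ consumes a set of total grade $\gr(e)$. So if the name $e$ occurs in both nets, the two boxes also consume the same tokens. The wires of an inner box are consumed by later boxes. Working backwards from the outputs, we find that every name occurring in one net occurs in the other. Thus the boxes and wires correspond bijectively, with the same types and connections. Under this correspondence $\theta=\theta'$.

\emph{Corresponding boxes agree.} If two corresponding boxes both have markers, enlarge both domains to include the markers of either, by precomposing with deletions. This preserves values, sizes and translations. Now, for each corresponding pair, one domain is obtained from the other by a deletion $\delta$, possibly the identity.

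The two boxes have equal translations after applying $\theta$. Lemma~\ref{lem:generic}(2), used in the net with the larger domain, shows that their translations are equal. By the induction hypothesis, the box with the larger domain is the other box precomposed with $\delta$. Replace it by that other box. The value of its net is unchanged, because $\delta$ is absorbed into the initial deletion. After these replacements the two nets are the same string diagram. This proves the claim.

Finally, given $f$ and $g$, search for normal derivations provably equal to them. The search ends by Proposition~\ref{prop:nf}. Compute the translations of these derivations and compare them by (L1).
\end{proof}

\section{Observational Equivalence and Full Abstraction}\label{sec:obs}

We return to the session types of \piBI, which are constant and may contain $\lor$.

\subsection{Undecidability}

\begin{theorem}\label{thm:obs}
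Observational equivalence in \piBI\ is $\Pi^0_1$-complete, already for closed processes without cuts.
\end{theorem}

We compare the processes
\[\varnothing_m\vdash P_i=z(x).\rho[x\mapsto\emptyset].z\triangleleft i.\overline z\tup{}\ ::\ z:A_n\to\two\qquad(i=0,1),\]
which discard their argument and select the label $i$. To control all contexts at once, we use a logical relation with values in the algebra of Section~\ref{sec:model}. For $a,a'\in|A|$, define $[a,a']_A$ as follows. At the units it is $\val I$ or $\val\top$. For both conjunctions and both implications,
\begin{align*}
[(a,b),(a',b')]_{A\odot B}&=[a,a']_A\odot[b,b']_B,\\
[f,f']_{A\Rightarrow B}&=\bigcap_{a,a'\in|A|}\bigl([a,a']_A\Rightarrow[fa,f'a']_B\bigr).
\end{align*}
At a disjunction, two elements of the same summand are related as in that summand, and elements of different summands have the value $\{\infty\}$. Bunches are treated as the corresponding types. Call $f,f':|\Delta|\to|A|$ \emph{related} if $[d,d']_\Delta\subseteq[fd,f'd']_A$ for all $d,d'$.

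\begin{lemma}\label{lem:fund}
If $|P|$ and $|Q|$ are related, then so are $|\mathcal C[P]|$ and $|\mathcal C[Q]|$, for every typed context $\mathcal C$.
\end{lemma}
\begin{proof}
We check that each rule takes related premises to related conclusions. Forwarders and the rules for units and conjunctions follow from the definitions. Cut follows from monotonicity of $*$ and $\cap$, and the rules for implications from monotonicity and residuation. Weakening and contraction use $X\cap Y\subseteq X$ and $X=X\cap X$. The right rules for $\lor$ are immediate.

In the left rule for $\lor$, if the two inputs lie in the same summand, use the corresponding premise. Otherwise that leaf has the value $\{\infty\}$. This is the least element and is absorbing for $*$ and $\cap$, so the required inclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
By Lemma~\ref{lem:adeq}, one can decide whether a given typed context separates two processes. So inequivalence is r.e. We show that $P_0\approx P_1$ at the type $A_n\to\two$ if and only if $n\notin H$.

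If $n\in H$, there is a process $\varnothing_m\vdash Q::y{:}A_n$. The closing context
\[(\nu z)\bigl([\,\cdot\,]\mid\overline z[y].(Q\mid[v\leftarrow z])\bigr)\]
turns $P_i$ into a process denoting the $i$-th element of $|\two|$. Hence $P_0\not\approx P_1$.

Let $n\notin H$. As $A_n$ is $\lor$-free, $|A_n|$ has one element $a$, and $[a,a]_{A_n}=\val{A_n}$ by induction on the type. So the relation between the two constant functions in $|A_n\to\two|$ has the value $\val{A_n}\to\{\infty\}$. By \eqref{eq:refute} this contains ${\uparrow}0=\{0,\infty\}$. Thus $|P_0|$ and $|P_1|$ are related.

Let $\mathcal C$ be a closing context. The value of a bunch without names contains $0$. By Lemma~\ref{lem:fund}, the relation between the denotations of $\mathcal C[P_0]$ and $\mathcal C[P_1]$ contains $0$ too. They cannot lie in different summands, and Lemma~\ref{lem:adeq} applies.
\end{proof}

\begin{corollary}
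Observational equivalence in \piBI\ has no sound and complete r.e.\ proof system. No model in which equality of denotations is r.e.\ is fully abstract.
\end{corollary}

\subsection{Full Abstraction Without the Unit}

In the next theorem only the judgment is restricted. Contexts may use all types.

\begin{theorem}\label{thm:fa}
Let $B$ and the types in $\Delta$ be constant and $I$-free. Every function $|\Delta|\to|B|$ is denoted by a process. For processes with this judgment, $P\approx Q$ if and only if $|P|=|Q|$. In particular, their equivalence is decidable.
\end{theorem}
\begin{proof}
Call $A$ \emph{transparent} if each $a\in|A|$ is denoted by a derivation of $\varnothing_a\vdash A$, and its characteristic function by a derivation of $A\vdash\two$, its \emph{test}. By weakening, $a$ is then definable under every bunch, including $\varnothing_m$.

If $B$ and all types in $\Delta$ are transparent, then every function $|\Delta|\to|B|$ is definable. Indeed, contract each leaf, cut its copies with all its tests, and branch on the results. In each branch, weaken the whole bunch and return the required constant.

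We show by induction that every $I$-free type is transparent. This is clear for $\top$ and $\two$. For $\land$, $*$ and $\lor$, the elements come from the right rules, and the tests from the left rules and the preceding paragraph. For an implication $A\Rightarrow A'$, the elements come from the right rule and the preceding paragraph. To test for $f$, make one copy of the hypothesis for each $a\in|A|$. Apply that copy to the constant $a$, test the result for $f(a)$, and take the conjunction of the answers.

If $|P|=|Q|$, then $P\approx Q$ by compositionality and Lemma~\ref{lem:adeq}. If they differ at $d\in|\Delta|$, cut each leaf with its component of $d$ and test the result for $|P|(d)$. This closing context separates them.
\end{proof}

For $I$-free session types, $A*B$ and $A\land B$ are therefore isomorphic up to $\approx$, and so are $A\wand B$ and $A\to B$. Provenance distinguishes proofs such as $d_0$ and $d_1$, but at these types no context can observe it.

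\section{Related Work}\label{sec:rel}

\paragraph{Undecidability of BI}
The closest earlier result is that of Galatos et al.~\cite{GJKR26}, who reduce both tiling and acceptance by and-branching counter machines to provability in BI. Representing counters by tensor powers goes back to Lincoln et al.~\cite{LMSS92}. The new part of Section~\ref{sec:const} is the removal of variables. Kanovich~\cite{Kan94} proved the corresponding result for linear logic. Simulating variables by attaching recognizable points to a model is a familiar method in modal logic~\cite{CR03}. Here the new points must also respect the monoid operation.

\paragraph{Coherence.}
Kelly and Mac Lane~\cite{KM71} proved coherence for symmetric monoidal closed categories under a restriction on the unit. Theorem~\ref{thm:coh} is a result of that kind for DCCs. Heijltjes and Houston~\cite{HH14} showed that units make proof equivalence in multiplicative linear logic PSPACE-complete. In linear logic with additive units, provability can be reduced to proof equivalence through the rule for $\top$, which discards its whole context; see Di Guardia~\cite{DG24}. Lemma~\ref{lem:collapse} has a similar purpose. By contrast, equality in the simply typed $\lambda$-calculus remains decidable with sums and an empty type~\cite{Sch17}.

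\paragraph{Term calculi and models for BI}
The $\alpha\lambda$-calculus~\cite{OH03,Pym02} leaves weakening implicit, so its raw terms do not distinguish $d_0$ from $d_1$. Our results concern the morphisms denoted by derivations. McCusker and Pym~\cite{MP07} give a games model for the two implications. Our translation is inspired by the tags of Frumin et al.~\cite{FDHP22}, and resembles the world annotations of Reed's hybrid logical framework~\cite{Reed09}. The appendix follows the usual method of normalization by Kripke predicates~\cite{Fiore02}.

\paragraph{Observational equivalence.}
Denotational accounts of equivalence for sessions based on linear logic include those of Atkey~\cite{Atk17} and Kokke et al.~\cite{KMP19}. Theorem~\ref{thm:obs} limits models of \piBI\ in the way that Loader's theorem~\cite{Loa01} limits models of finitary PCF. The cause is different, since \piBI\ has no divergence. Our proof relies on the difficulty of knowing which sessions a context can provide.

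\section{Concluding Remarks and Future Perspectives}\label{sec:concl}

Equality of bunched proofs and equivalence of bunched processes are both undecidable. For the connectives of DCCs and for the session types of \piBI, respectively, removing the multiplicative unit restores decidability and yields an exact description of the equivalence.

Two questions remain. First, Theorem~\ref{thm:coh} does not cover disjunction, because a case analysis cannot be postponed in the way that the elimination of a pair can. Second, our reduction for observational equivalence uses types without closed inhabitants. We do not know whether the problem stays undecidable when every subformula of the judgment is inhabited.

\appendix
\section{Existence of Normal Forms}\label{app:nf}

We prove Proposition~\ref{prop:nf}. Throughout, the inner boxes of nets are neutral.

\subsection{Reducing Nets}

Let $n:\Theta\to A*B$ be neutral. Let $\Gamma'$ be a stack, disjoint from $\Theta$, with wires $a:A$ and $b:B$. Suppose that
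\begin{enumerate}
\item each scope in $\Gamma'$ contains both of $a,b$ or neither;
\item if $\Theta$ has markers, then each scope in $\Gamma'$ contains both.
\end{enumerate}
Form $\Gamma$ by replacing $a,b$ with the wires of $\Theta$, in the set of wires and in the scopes, and adding the markers of $\Theta$. The two conditions ensure that $\Gamma$ is a stack, and that its object is that of $\Gamma'$ with $\Theta$ in place of $a*b$. Applying $n$ at this position gives a morphism $u:\Gamma\to\Gamma'$, called an \emph{unfolding} by $n$. Unfoldings commute with deletions of markers of $\Gamma'$, by naturality of the projections.

\begin{lemma}\label{lem:unfold}
If $f$ is normal, respectively neutral, and $u$ is an unfolding, then so is $f\circ u$.
\end{lemma}
\begin{proof}
Fix $n$ and use induction on the derivation of $f$. The clause for a single wire cannot apply, since $\Gamma'$ has at least two wires. A projection onto a marker remains such a projection. Precomposition commutes with $!$, pairs, projections and additive application. It commutes with transposes because $u\land x$ and $u*x$ are again unfoldings.

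Consider a reduced net on $\Gamma'$. Suppose first that one box consumes both $a$ and $b$. Its domain satisfies (1) and (2). Precompose it with the corresponding unfolding, using the induction hypothesis. If $\Theta$ has markers, then no other box has any, by (2). The result is a reduced net on $\Gamma$.

Suppose instead that different boxes consume $a$ and $b$. By (1), no box has a marker whose scope contains either of them. Add $n$ as a first inner box, creating $a$ and $b$. If $\Theta$ has markers, then again no other box has any. The result is a reduced net on $\Gamma$.

In both cases the new value is the old value precomposed with $u$.
\end{proof}

\begin{lemma}\label{lem:reduce}
A net whose outputs are normal or neutral has the same value as a reduced net whose outputs have the same types and the same kinds.
\end{lemma}
\begin{proof}
Suppose that a box $f$ consumes both wires created by an inner box $n$. Created wires belong to no scope, and if the domain of $n$ has markers then the domain of $f$ has none. So $n$ gives an unfolding $u$ into the domain of $f$. Remove $n$ and replace $f$ by $f\circ u$, using Lemma~\ref{lem:unfold}. This preserves the value and decreases the number of boxes.
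\end{proof}

\subsection{Computability}

A \emph{splitting} $\sigma:\Gamma\to\Gamma_1*\dots*\Gamma_k$ is the value of a net, not necessarily reduced, whose outputs are the identities of the stacks $\Gamma_i$. Deletions are unary splittings. A nullary splitting is the deletion $\Gamma\to I$ of a stack without wires. The following properties are immediate from the definition of nets:
\begin{enumerate}
\item[(S1)] composing a splitting with a splitting of one of its outputs gives a splitting;
\item[(S2)] outputs can be permuted, and the empty stack can be added as an output;
\item[(S3)] two outputs $\Gamma_i,\Gamma_j$ can be merged into the single stack $\Gamma_i*\Gamma_j$, since one of them is plain, and the identity of this stack is a splitting into $\Gamma_i$ and $\Gamma_j$.
\end{enumerate}
A reduced net with one output has no inner boxes, because the last inner box would send both its wires to that output. By Lemma~\ref{lem:reduce}, neutral morphisms are therefore closed under precomposition with unary splittings.

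For every object $X$ of $\FF$, possibly containing $I$, we define the \emph{computable} morphisms $f:\Gamma\to X$ out of a stack by induction on $X$:
\begin{itemize}
\item at an atom, $f$ is neutral; at $\top$, $f$ is arbitrary; at $I$, $f$ is a nullary splitting;
\item at $X\land Y$, both components of $f$ are computable;
\item at $X*Y$, $f=(g*h)\circ\sigma$ for a binary splitting $\sigma$ and computable $g,h$;
\item at $X\to Y$, the morphism $\ev\circ\tup{f\circ\sigma,g}$ is computable for every unary splitting $\sigma:\Gamma'\to\Gamma$ and every computable $g:\Gamma'\to X$;
\item at $X\wand Y$, the morphism $\ev\circ(f*g)\circ\sigma$ is computable for every binary splitting $\sigma:\Gamma'\to\Gamma*\Theta$ and every computable $g:\Theta\to X$.
\end{itemize}
By (S1) and the closure of neutral morphisms just noted, computable morphisms are closed under precomposition with unary splittings.

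\begin{lemma}\label{lem:comp}
If $f:\Gamma\to X$ is computable and $h:X\to Y$ is any morphism of $\FF$, then $h\circ f$ is computable.
\end{lemma}
\begin{proof}
Use induction on an expression for $h$. Identities, composites, $!$, projections, pairs, tensors of morphisms and both evaluations follow directly from the definition. So does the multiplicative transpose. The additive transpose also uses closure under unary splittings.

The symmetry and the isomorphisms that introduce $I$ use (S2). For the isomorphism $X*I\to X$, a computable morphism into $X*I$ is $(g*\tau)\circ\sigma$ with $\tau$ nullary. Its image is $g$ precomposed with a unary splitting, by (S1). The isomorphism $I*X\to X$ is treated in the same way.

For associativity, (S1) writes a computable morphism into $(X*Y)*Z$ as $((g_1*g_2)*g_3)\circ\sigma$ with $\sigma$ ternary. Merge the last two outputs by (S3). On the merged stack $g_2*g_3$ is computable, so the reassociated morphism is computable. The inverse isomorphism is symmetric.
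\end{proof}

\begin{lemma}\label{lem:reify}
At an $I$-free type, neutral morphisms are computable and computable morphisms are normal.
\end{lemma}
\begin{proof}
Use induction on the type. Atoms, $\top$ and $\land$ are immediate.

At $A*B$, a neutral $n$ is the splitting with the single inner box $n$ and outputs $a$ and $b$. These two wires are neutral, hence computable, so $n$ is computable. Conversely, a computable morphism is the value of a net with two normal outputs. It is normal by Lemma~\ref{lem:reduce}.

At $A\to B$, let $n$ be neutral, $\sigma$ a unary splitting and $g$ computable. Then $n\circ\sigma$ is neutral and $g$ is normal. So $\ev\circ\tup{n\circ\sigma,g}$ is neutral, hence computable. Conversely, let $f$ be computable. Apply the definition to the deletion $\Gamma\land x\to\Gamma$ and the marker $x$. This gives a computable, hence normal, morphism whose transpose is $f$.

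At $A\wand B$, let $n$ be neutral, $\sigma$ a binary splitting and $g$ computable. Then $\ev\circ(n*g)\circ\sigma$ is neutral by Lemma~\ref{lem:reduce}, hence computable. Conversely, for computable $f$, apply the definition to the identity splitting of $\Gamma*x$ and the wire $x$. This again gives a normal morphism whose transpose is $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
Every stack is built from the empty stack by the operations $\Gamma*x$ and $\Gamma\land x$. Its identity is computable, by induction on this construction. For the empty stack it is a nullary splitting. For $\Gamma*x$, use the identity splitting and the neutral wire $x$. For $\Gamma\land x$, the two components are a deletion and a neutral marker.

By Lemma~\ref{lem:comp}, every morphism out of a stack is therefore computable. By Lemma~\ref{lem:reify}, it is normal if its codomain is $I$-free.
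\end{proof}

\end{document}
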